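# Solving the sextic by radicals and one algebraic function in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hilbert conjectured that the general equation of degree 6 cannot be solved by algebraic functions of one variable. We show that this fails in every characteristic $p\equiv 11,14 \pmod{15}$. Four radicals reduce the sextic to an explicit additive equation with one parameter. In characteristic 5 the same is true for the general equation of degree 7.

## 0. Introduction

Everywhere below $p$ is an odd prime, $q$ is a power of $p$, and all fields contain $\mathbb F_{q^2}$ unless stated otherwise. For a field $E$ we write $E_s$ for its separable closure and set $\Gamma_E=\operatorname{Gal}(E_s/E)$.

Let $k$ be an algebraically closed field of any characteristic. The *resolvent degree* $\operatorname{rd}_k(n)$ is the least $d$ with the following property, cf. [Br2], [FW], [Re]. The general polynomial of degree $n$ splits in a finite tower of finite extensions of $k(a_1,\dots,a_n)$, and each step adjoins elements algebraic over a subfield of transcendence degree $\leqslant d$ over $k$. We write $\operatorname{rd}_p(n)$ if $k=\overline{\mathbb F}_p$ and $\operatorname{rd}_0(n)$ if $k=\mathbb C$.

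By the work of Bring and Klein, radicals reduce the quintic to an equation with one parameter, so $\operatorname{rd}_0(5)=1$. For larger degrees the following is known.

A. *Characteristic 0.* Klein [Kl] reduced the sextic to a problem with two parameters by means of the action of $A_6$ on the projective plane. Hilbert [Hi] conjectured that $\operatorname{rd}_0(6)=2$. The algebraic form of his 13th problem predicts that $\operatorname{rd}_0(7)=3$. Reichstein and Scavia [RS] recently obtained the upper bound $n-\sqrt n$ in large degrees, which does not affect these two conjectures.

B. *Specialisation.* Reichstein [Re] proved that $\operatorname{rd}_0(n)\geqslant\operatorname{rd}_p(n)$. A proof of either conjecture in one positive characteristic would therefore imply it over $\mathbb C$.

C. *Small characteristics.* Edens and Reichstein [ER] showed that Hilbert's conjectures fail for several primes $p\leqslant 7$. For example, $\operatorname{rd}_3(6)=1$. They also used the embedding $A_7\subset PSU_3(5)$ and the Hermitian curve to bound $\operatorname{rd}_5(7)$. This is the closest earlier work. In these examples $p$ divides the order of the Galois group.

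We treat the sextic for an infinite set of primes not dividing this order. Put
$$P_t(X)=X^{q^6}-t^{q}X^{q^4}+tX^{q^2}-X .$$

**Theorem 1.** *Suppose that one of the following holds:*

a) *$n=6$ and $q=p\equiv 11$ or $14 \pmod{15}$;*

b) *$n=6$ or $7$, and $q=p=5$.*

*Let $f\in K[X]$ be a separable polynomial of degree $n$ whose Galois group is not solvable. Then there are a tower*
$$K\subset K_1\subset K_2\subset K_3\subset K_4,$$
*obtained by adjoining successively one radical of each of the degrees $2$, $3$, $q+1$, $q^3+1$, and an element $t\in K_4$, such that $f$ splits in the splitting field of $P_t$ over $K_4$.*

Some steps of the tower may be trivial. The theorem says more than a bound on the resolvent degree: all accessory irrationalities are radicals, and one further function of one variable is used once.

**Corollary.** *If $p\equiv 11,14\pmod{15}$, then $\operatorname{rd}_p(6)=1$. Thus Hilbert's sextic conjecture fails for a set of primes of density $1/4$. Moreover, $\operatorname{rd}_5(6)=\operatorname{rd}_5(7)=1$.*

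In particular, the sextic conjecture over $\mathbb C$ cannot be proved by an argument that remains valid in all large characteristics.

The result is a partial one. It does not decide the conjecture in characteristic 0, in characteristic 2, or for the other primes $p>5$.

Most of the ingredients are classical. The embeddings of $A_6$ and $A_7$ into unitary groups are due to Mitchell [Mi]. The passage to a ternary linear group by means of a cube root goes back to [Kl]. Finding a zero of a form from two orthogonal vectors and a radical is Brauer's method [Br1]. Equations with unitary Galois groups of the same kind as $P_t$ were studied by Abhyankar [Ab]. The point here is that for a Hermitian form in characteristic $p$, orthogonality costs only two linear conditions, whatever the degree $q+1$. Brauer's method therefore works already in three variables.

In n.1 we attach to $f$ a unitary Galois representation of dimension 3. In n.2 we study its Frobenius module and obtain the equation $P_t$. In n.3 we deduce Theorem 1 and the Corollary.

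## 1. Unitary representations arising from equations of degrees 6 and 7

### 1.1. The groups

For a vector or a matrix $g$, let $g^{(q)}$ be obtained by raising all entries to the $q$-th power. Let $g^{\mathsf T}$ be the transpose. Set
$$SU_3(q)=\{g\in SL_3(\overline{\mathbb F}_p)\ |\ g^{\mathsf T}g^{(q)}=1\}.$$
The defining relation gives $g^{(q^2)}=g$, so $SU_3(q)\subset SL_3(\mathbb F_{q^2})$. Let $PSU_3(q)$ be its image in $PGL_3(\mathbb F_{q^2})$. The kernel of the projection is $\mu_3$ if $3$ divides $q+1$, and is trivial otherwise.

**Proposition 1** (Mitchell [Mi]). *In each case of Theorem 1, the group $A_n$ is isomorphic to a subgroup of $PSU_3(q)$.*

*Proof.* For the embedding $A_7\subset PSU_3(5)$ we refer to [Mi] or [At]. It gives case b). We recall the argument in case a), because it explains the congruence.

The Valentiner group is a perfect irreducible subgroup $\widetilde A\subset SL_3(\mathbb C)$ of order $1080$. Its centre is $\mu_3$, and $\widetilde A/\mu_3\simeq A_6$. Its character $\chi$ takes values in $\mathbb Q(\sqrt{-3},\sqrt5)$, cf. [At]. As $p\nmid 1080$, reduction modulo a prime above $p$ gives a faithful irreducible representation $r:\widetilde A\to SL_3(\overline{\mathbb F}_p)$ with Brauer character $\chi$.

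The congruence means that $p\equiv 2\pmod 3$ and $p\equiv\pm1\pmod 5$. So the Frobenius element at $p$ acts on $\mathbb Q(\sqrt{-3},\sqrt5)$ as complex conjugation. Hence $r^{(p)}$ has Brauer character $\bar\chi$ and is isomorphic to the dual of $r$. This gives $J\in GL_3(\overline{\mathbb F}_p)$ such that
$$g^{\mathsf T}Jg^{(p)}=J\quad\text{for all } g\in r(\widetilde A).$$

Apply the Lang–Steinberg theorem [St] to the endomorphism $F(a)=((a^{(p)})^{\mathsf T})^{-1}$ of $GL_3$. It states that the map $a\mapsto a^{-1}F(a)$ is surjective. Write $J=a^{-1}F(a)$ and put $h=(a^{\mathsf T})^{-1}$. Then $J=h^{\mathsf T}h^{(p)}$, and therefore $h\,r(\widetilde A)\,h^{-1}\subset SU_3(p)$. The scalar matrices in this subgroup form its centre, so its image in $PSU_3(p)$ is isomorphic to $A_6$. ∎

### 1.2. Lifting

**Lemma 1.** *Suppose $3$ divides $q+1$, and let $\bar\rho:\Gamma_E\to PSU_3(q)$ be a continuous homomorphism. Then there is $a\in E^*$ such that over $E'=E(\sqrt[3]{a})$ the homomorphism $\bar\rho$ lifts to a continuous $\rho:\Gamma_{E'}\to SU_3(q)$.*

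*Proof.* Since $\mathbb F_{q^2}\subset E$, the group $\Gamma_E$ acts trivially on $SU_3(q)$ and $\mu_3\subset E$. The obstruction to lifting lies in $H^2(E,\mu_3)$, and this group embeds into the Brauer group of $E$.

Regard $\bar\rho$ as a cocycle with values in $PGL_3(E_s)$. It defines a central simple $E$-algebra of degree 3, whose class is the image of the obstruction. By Wedderburn's theorem [We], such an algebra is either split or split by a cyclic cubic extension. By Kummer theory this extension has the form $E(\sqrt[3]{a})$, and the obstruction vanishes over it. ∎

## 2. Unitary Frobenius modules of rank 3

### 2.1. Definition and first properties

For columns $x,y\in E_s^3$ set
$$\langle x,y\rangle=x_1y_1^q+x_2y_2^q+x_3y_3^q,\qquad \Phi x=x^{(q^2)}.$$
The pairing is additive in both arguments, and $\langle ax,by\rangle=ab^q\langle x,y\rangle$ for $a,b\in E_s$. It is invariant under $SU_3(q)$, and $\Phi$ commutes with this group. Directly from the definitions,
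$$\langle\Phi x,y\rangle=\langle y,x\rangle^{q},\qquad \langle\Phi x,\Phi y\rangle=\langle x,y\rangle^{q^2}.\tag{1}$$

Fix a continuous homomorphism $\rho:\Gamma_E\to SU_3(q)$. For a finite extension $L$ of $E$ in $E_s$, put
$$M_L=\{x\in E_s^3\ |\ \gamma(x)=\rho(\gamma)^{-1}x\ \text{ for all }\gamma\in\Gamma_L\},$$
where $\gamma$ acts on the coordinates of $x$. These spaces have the following properties:

a) $M_L$ is an $L$-vector space of dimension 3, by Hilbert's Theorem 90, and it contains $M_E$;

b) $\Phi(M_L)\subset M_L$;

c) if $x,y\in M_L$, then $\langle x,y\rangle$ is fixed by $\Gamma_L$ and so belongs to $L$.

We call a vector $v$ *isotropic* if $v\neq0$ and $\langle v,v\rangle=0$.

### 2.2. Existence of an isotropic vector

**Proposition 2.** *There is $s\in E_s$ with $s^{q+1}\in E$ such that $M_{E(s)}$ contains an isotropic vector.*

*Proof.* Choose a nonzero $x\in M_E$ and set $u=\Phi x$. The maps $w\mapsto\langle w,x\rangle$ and $w\mapsto\langle w,u\rangle$ are $E$-linear forms on the 3-dimensional space $M_E$. Let $w\ne0$ be a common zero of them. By (1),
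$$\langle u,w\rangle=\langle w,x\rangle^q=0 .$$
So $u$ and $w$ are orthogonal in both orders.

If $\langle w,w\rangle=0$, then $w$ is isotropic and we take $s=0$.

Suppose $\langle w,w\rangle\neq0$. Then $u$ and $w$ are linearly independent over $E_s$, because $w=cu$ would imply $\langle w,w\rangle=c^q\langle w,u\rangle=0$. For any $s\in E_s$,
$$\langle u+sw,\,u+sw\rangle=\langle u,u\rangle+s^{q+1}\langle w,w\rangle .$$
Choose $s$ with $s^{q+1}=-\langle u,u\rangle/\langle w,w\rangle\in E$. Then $u+sw\in M_{E(s)}$ is isotropic. ∎

### 2.3. The degenerate case

**Lemma 2.** *Suppose $v\in M_L$ is isotropic and $\langle v,\Phi v\rangle=0$. Then the group $\rho(\Gamma_L)$ is solvable.*

*Proof.* By (1) we also have $\langle\Phi v,v\rangle=\langle\Phi v,\Phi v\rangle=0$. Suppose $v$ and $\Phi v$ were linearly independent. Then the linear forms $\langle\,\cdot\,,v\rangle$ and $\langle\,\cdot\,,\Phi v\rangle$ on $E_s^3$ would be independent as well. Their common kernel would be a line containing both $v$ and $\Phi v$, which is impossible.

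Thus $\Phi v$ is proportional to $v$. The ratios of the coordinates of $v$ then lie in $\mathbb F_{q^2}$, so $v=cv_0$ with $c\in E_s^*$ and $v_0\in\mathbb F_{q^2}^3$. For $\gamma\in\Gamma_L$,
$$\rho(\gamma)^{-1}v=\gamma(v)=\gamma(c)v_0 .$$
Hence $\rho(\Gamma_L)$ preserves the line $E_sv$. It also preserves the plane $\{x\ |\ \langle x,v\rangle=0\}$, which contains this line. A group preserving a complete flag is solvable. ∎

### 2.4. The equation with one parameter

**Proposition 3.** *Suppose $v\in M_L$ satisfies $\langle v,v\rangle=0$ and $\langle v,\Phi v\rangle=1$. Put $t=\langle v,\Phi^2v\rangle\in L$. Then*

a) *$v,\Phi v,\Phi^2v$ is a basis of $E_s^3$;*

b) *the coordinates of $v$ are roots of $P_t$;*

c) *$\rho$ becomes trivial over the splitting field of $P_t$ over $L$.*

*Proof.* The identities (1) give the following values of $\langle\Phi^iv,\Phi^jv\rangle$:
$$\begin{array}{c|ccc}
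 & j=0 & j=1 & j=2\\ \hline
i=0 & 0 & 1 & t\\
i=1 & 0 & 0 & 1\\
i=2 & 1 & 0 & 0\\
i=3 & t^q & 1 & 0
\end{array}$$
Indeed, the row $i=0$ is the hypothesis. The rest of the column $j=0$ follows from the first identity in (1). The other entries follow from the second.

Let $C$ be the matrix with columns $v,\Phi v,\Phi^2v$. The first three rows of the table form the matrix $C^{\mathsf T}C^{(q)}$, and its determinant is $1$. This proves a). It also shows that the three linear forms $\langle\,\cdot\,,\Phi^jv\rangle$, $j=0,1,2$, are independent.

By the table, all three forms vanish on $\Phi^3v-t^q\Phi^2v+t\Phi v-v$. Therefore
$$\Phi^3v=t^q\,\Phi^2v-t\,\Phi v+v.\tag{2}$$
Reading (2) coordinate by coordinate gives b).

The polynomial $P_t$ is separable, since its derivative is $-1$. If $\gamma\in\Gamma_L$ fixes all its roots, then $\gamma(v)=v$, so $\rho(\gamma)v=v$. As $\rho(\gamma)$ commutes with $\Phi$, it fixes the whole basis from a). Hence $\rho(\gamma)=1$. ∎

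### 2.5. Reduction of a unitary representation

**Theorem 2.** *Let $\rho:\Gamma_E\to SU_3(q)$ be a continuous homomorphism with non-solvable image. Then there are $s,\lambda\in E_s$ with*
$$s^{q+1}\in E,\qquad \lambda^{q^3+1}\in E(s),$$
*and $t\in E(s,\lambda)$, such that $\rho$ becomes trivial over the splitting field of $P_t$ over $E(s,\lambda)$.*

*Proof.* Proposition 2 gives $s$ and an isotropic vector $v_1\in M_{E(s)}$.

Since $\mu_{q+1}\subset\mathbb F_{q^2}\subset E$, the extension $E(s)/E$ is cyclic. So $\rho(\Gamma_{E(s)})$ is a normal subgroup of $\rho(\Gamma_E)$ with cyclic quotient, and it is not solvable. By Lemma 2, the element $c=\langle v_1,\Phi v_1\rangle\in E(s)$ is nonzero.

Choose $\lambda$ with $\lambda^{q^3+1}=c^{-1}$ and put $v=\lambda v_1\in M_{E(s,\lambda)}$. Then $\langle v,v\rangle=0$ and
$$\langle v,\Phi v\rangle=\lambda^{1+q^3}c=1 .$$
It remains to apply Proposition 3 with $L=E(s,\lambda)$. ∎

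## 3. Equations of degrees 6 and 7

### 3.1. Proof of Theorem 1

Let $K_1$ be obtained from $K$ by adjoining a square root of the discriminant of $f$. Then $\Gamma_{K_1}$ acts on the roots of $f$ through $A_n$. By Proposition 1 this action gives a homomorphism
$$\bar\rho:\Gamma_{K_1}\longrightarrow A_n\subset PSU_3(q),$$
and its kernel cuts out the splitting field of $f$ over $K_1$.

In both cases of the theorem, $3$ divides $q+1$. By Lemma 1, after adjoining a cube root we obtain a field $K_2$ over which $\bar\rho$ lifts to $\rho:\Gamma_{K_2}\to SU_3(q)$.

The extensions $K_1/K$ and $K_2/K_1$ are cyclic, so the Galois group of $f$ over $K_2$ is still not solvable. This group is a quotient of the image of $\rho$. Hence Theorem 2 applies with $E=K_2$.

Set $K_3=K_2(s)$ and $K_4=K_3(\lambda)$. Over the splitting field of $P_t$ over $K_4$ the homomorphism $\rho$ is trivial, and therefore so is $\bar\rho$. Thus $f$ splits over that field. ∎

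### 3.2. Proof of the Corollary

Let $k=\overline{\mathbb F}_p$. Apply Theorem 1 to the general polynomial over $K=k(a_1,\dots,a_n)$, whose Galois group is $S_n$.

Each of the first four steps of the tower adjoins an element algebraic over a field $k(b)$, where $b$ is the radicand. The last step adjoins the roots of $P_t$, which are algebraic over $k(t)$. Hence $\operatorname{rd}_p(n)\leqslant 1$.

A step of transcendence degree 0 is trivial, because $k$ is algebraically closed. So $\operatorname{rd}_p(n)=1$. The density statement follows from Dirichlet's theorem. ∎

### 3.3. Remarks

a) The radicals cannot all be omitted. Suppose $p>5$ and the $S_6$-extension given by the general sextic were defined over a subfield of transcendence degree 1. By Lüroth's theorem $S_6$ would embed into $PGL_2(k)$, and it does not.

b) The congruence condition enters only through Proposition 1. For the remaining primes $p>5$, no power of the Frobenius element at $p$ acts on $\mathbb Q(\sqrt{-3},\sqrt5)$ as complex conjugation. The Valentiner representation then preserves no pairing of the type used in n.2, and the method does not apply.
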